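\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\let\nor=\trianglelefteq

\begin{document}

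\title{Blocks of small defect: sharp bounds for every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with $O_p(G)=1$ and $|G|_p=p^n>1$. We determine, for every prime $p$, the best linear bound for the smallest defect of a $p$-block of $G$. For $p=2$ there is a block of defect at most $(8n-1)/9$, provided that no component of $G$ is of type $M_{22}$ or $M_{24}$. For $p=3$ there is always a block of defect at most $(3n-1)/5$, and for $p\geq 5$ one of defect at most $(pn-1)/(2p-1)$. None of the constants $8/9$, $3/5$ and $p/(2p-1)$ can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Large orbits of linear groups are the main source of blocks of small defect. Indeed, if $M$ is a normal $p'$-subgroup of a finite group $G$, then a $p$-block lying over $\lambda\in\Irr(M)$ has a defect group which fixes $\lambda$. Every defect group contains $O_p(G)$, so one assumes that $O_p(G)=1$ and asks how small the defect $d(B)$ of a block $B$ can be made in comparison with $n$, where $|G|_p=p^n$.

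Espuelas and Navarro \cite{EN} obtained $d(B)\leq n/2$ for groups of odd order, and asked whether this bound holds for all finite groups when $p\geq5$. Yang \cite[Theorem B]{Y1} obtained $d(B)\leq 3n/5$ for solvable groups and $p\geq5$. In \cite{Y2} he obtained $d(B)\leq 2n/3$ for $p$-solvable groups with trivial solvable radical, again for $p\geq5$. Keller's recent theorems on coprime actions \cite{K1,K2} give the bound $n/2$ for $p$-nilpotent groups. For arbitrary groups, the preprint \cite{YQ} states bounds with the constants $13/15$ for $p\geq5$, $22/23$ for $p=3$ and $19/20$ for $p=2$. The argument there produces a character of small defect. For blocks, some exception is unavoidable when $p=2$, because each of the Mathieu groups $M_{22}$ and $M_{24}$ has only one $2$-block.

We remove both the solvability hypothesis and the restriction on $p$ from Yang's theorem. The two Mathieu groups turn out to be the only obstruction at the prime $2$.

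\begin{thmA}
Let $p$ be a prime and let $G$ be a finite group with $O_p(G)=1$ and $|G|_p=p^n>1$.
\begin{enumerate}
\item If $p=2$ and no component of $G$ is of type $M_{22}$ or $M_{24}$, then $G$ has a $2$-block $B$ with $d(B)\leq\lfloor\frac{8n-1}{9}\rfloor$.
\item If $p=3$, then $G$ has a $3$-block $B$ with $d(B)\leq\lfloor\frac{3n-1}{5}\rfloor$.
\item If $p\geq5$, then $G$ has a $p$-block $B$ with $d(B)\leq\lfloor\frac{pn-1}{2p-1}\rfloor$.
\end{enumerate}
\end{thmA}

Here a component is a quasisimple subnormal subgroup $D$, and its type is $D/\bZ(D)$. Part (1) puts no condition on the other composition factors. Parts (2) and (3) show that the bound $3n/5$ holds for all finite groups and all odd primes, and that it improves to $5n/9$ or less when $p\geq5$.

\begin{thmB}
For every prime $p$ the bound in Theorem A is attained. Moreover, there are groups satisfying its hypotheses, with $n\to\infty$, for which $\min_B d(B)/n$ tends to $8/9$ if $p=2$ and to $p/(2p-1)$ if $p$ is odd.
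\end{thmB}

In particular, the question of Espuelas and Navarro has a negative answer. The families in Theorem B are not $p$-solvable, and we do not determine the best constant within the class of $p$-solvable groups.

An arbitrary linear group need not have a vector whose stabilizer has small $p$-part. We therefore look for a vector whose stabilizer again satisfies the hypothesis of Theorem A, up to a loss which the length of its orbit makes up for. The proof uses the classification of finite simple groups. Applications to character degrees and class sizes are given in Section \ref{sec:degrees}.

\section{Notation and Lemmas}

Notation:
\begin{enumerate}
\item All groups and modules are finite, $p$ is a fixed prime and $\nu$ is the $p$-adic valuation. We write $n(G)=\nu(|G|)$ and $n(G:H)=\nu(|G:H|)$. The stabilizer of an object $v$ is $G_v$.
\item For a $p$-block $B$ of $G$, put $h(B)=n(G)-d(B)=\min\{\nu(\chi(1)):\chi\in\Irr(B)\}$. Put $h(G)=\max_B h(B)$.
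\item Put $\eps=1/(p-1)$. Put $(\alpha,\beta)=(1+\eps,2+\eps)$ if $p$ is odd, and $(\alpha,\beta)=(11/2,9)$ if $p=2$. In both cases $\beta\geq2+\eps$.
\item Let $\bR(G)=O_p(G)$ if $p$ is odd. If $p=2$, let $\bR(G)$ be the product of $O_2(G)$ and all components of type $M_{22}$ or $M_{24}$. We call $G$ \emph{reduced} if $\bR(G)=1$. The group $\bR(G)$ is generated by $p$-elements, centralizes every abelian normal $p'$-subgroup, and contains $\bR(N)$ for each subnormal subgroup $N$.
\item $\Gamma(\FF)$ is the group of semilinear maps $x\mapsto ax^\sigma$, $a\neq0$, of the field $\FF$.
\item A simple group of Lie type is defined over a field of order $q_0=r_0^f$, where $r_0$ is prime, and has untwisted rank $\rho$. We regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and the Tits group as sporadic. We write $\PSL^+=\PSL$ and $\PSL^-=\PSU$.
\end{enumerate}

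We use two facts without comment. A permutation group $G$ of degree $m\geq1$ has $n(G)\leq(m-1)\eps$. If $N\nor G$ and $H\leq G$, then $n(G:H)=n(G:HN)+n(N:N\cap H)$.

\begin{lemma}\label{blocks}
Let $N\nor G$.
\begin{enumerate}
\item $h(G)\geq h(N)$, and $h$ is additive on direct products.
\item If $N$ is a $p'$-group, or if $N$ and $G/\bC_G(N)$ are $p$-groups, then $h(G)\geq h(G/N)$.
\item Let $N$ be a $p'$-group, $\theta\in\Irr(N)$ and $N\leq X\nor G_\theta$. If $b$ is a block of $X$ lying over $\theta$, then $h(G)\geq n(G:G_\theta)+h(b)$.
\item Let $X$ act on an abelian $p'$-group $W$, and put $\widehat W=\Irr(W)$. For $w\in W$, the blocks of $\widehat W\rtimes X_w$ over $w$ correspond to the blocks of $X_w$, with the same defects. Moreover,
\[h(\widehat W\rtimes X)=\max_{w\in W}\bigl(n(X:X_w)+h(X_w)\bigr),\qquad \bR(\widehat W\rtimes X)=\bR(\bC_X(W)).\]
\end{enumerate}
\end{lemma}
\begin{proof}
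If $B$ covers $b$, then each character in $B$ lies over a character in $b$, so $h(B)\geq h(b)$. This gives (1), and together with the Fong--Reynolds theorem \cite[Theorem 9.14]{Na} it gives (3). Part (2) follows from \cite[Theorems 9.9 and 9.10]{Na}. In (4), the linear character $w$ extends to $\widehat W\rtimes X_w$. Multiplication by this extension gives the correspondence, and the Fong--Reynolds theorem gives the formula for $h$. Finally, $\bR(\widehat W\rtimes X)$ centralizes $\widehat W$, so it lies in $\widehat W\times\bC_X(W)$.
\end{proof}

The next lemma collects the published results on simple groups that we need. We also use orders, automorphism groups and Schur multipliers from \cite{GLS}, and data on individual groups from \cite{Atlas}.

\begin{lemma}\label{known}
Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item \cite[Corollary 2]{GO}, completing work of Michler and Willems. The group $S$ has a $p$-block of defect zero, except possibly when $p\leq3$ and $S$ is alternating, when $p=3$ and $S$ is $Suz$ or $Co_3$, or when $p=2$ and $S$ is $M_{22}$, $M_{24}$, $M_{12}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$ or the Baby Monster. The last eight groups have a $2$-block of defect at most $3$ \cite{La}.
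\item \cite[Lemmas 2.3 and 3.1]{LNTT} If $p$ divides $|S|$, then $n(\Out S)<n(S)$. Otherwise $\Out S$ has a normal cyclic Sylow $p$-subgroup.
\item \cite{GS} Let $S$ be of Lie type and let $x\in S$ have odd prime order. Then $2\rho+4$ conjugates of $x$ suffice to generate $S$. Three suffice for $\PSL_2(q_0)$ and $\PSL_3^\pm(q_0)$, and $m$ suffice for $\PSL_m^\pm(q_0)$ with $m\geq5$.
\item \cite{LS} Let $S$ be of Lie type, and let $\delta$ be the degree of a nontrivial irreducible projective representation in characteristic different from $r_0$. Then $\delta\geq(q_0^\rho-1)/2$ if $q_0\geq32$ and $S$ is not a Suzuki group, and also if $S=\PSL_m^\pm(q_0)$ with $m\geq5$. Further, $\delta\geq4(q_0-1)$ for Suzuki groups with $q_0\geq32$, $\delta\geq q_0^2-q_0$ for $\PSL_3^\pm(q_0)$ with $q_0\geq5$, and $\delta\geq7$ for $\PSL_2(8)$.
\item \cite{HM} Let a quasisimple group $D$ of type $S$ have a faithful absolutely irreducible representation of degree $\delta$ in characteristic $r$, where $S$ is not of Lie type in characteristic $r$. If $\delta\leq4$, then $S$ is $A_5$, $A_6$, $A_7$, $\PSL_2(7)$, $\PSL_3(4)$ or $\PSU_4(2)$, and if $\delta=2$ then $S=A_5$. Suppose that $r$ is odd. If $S=M_{22}$, then $\delta\geq10$, and $\delta\geq20$ when $|\bZ(D)|$ is odd. If $S=M_{24}$ and $\delta\leq23$, then the module is the nontrivial composition factor of the permutation module of degree $24$.
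\end{enumerate}
\end{lemma}

\begin{definition}
A quasisimple group $D$ of type $S$, with $p$ dividing $|S|$, is \emph{ample} if $n(\Aut D)+\eps\leq\alpha h(S)$.
\end{definition}

\begin{lemma}\label{ample}
Let $D$ be quasisimple of type $S$, with $p$ dividing $|S|$. If $D$ is not ample, then one of the following holds.
\begin{enumerate}
\item $p=2$ and $S$ is $A_{11}$, $M_{22}$ or $M_{24}$.
\item $p=3$ and $S=A_7$.
\item $p=3$ divides $|\Out D|$, and $S$ is $\PSL_2(q_0)$ or $\PSL_3^\pm(q_0)$ with $3\nmid q_0$.
\item $p\geq5$ divides $|\Out S|$.
\end{enumerate}
Moreover, if $S$ is reduced, then $n(\Aut S)+\eps\leq\beta h(S)$.
\end{lemma}
\begin{proof}
Put $e=n(S)$ and $o=n(\Out D)$, so that $o<e$. Suppose that $S$ has a block of defect zero. Then $h(S)=e$ and the last assertion holds. Also $D$ is ample if $p=2$, while for odd $p$ it is ample exactly when $e\geq(p-1)o+1$. This settles $p\geq5$.

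We shall use the following fact. If there is a $p$-core of size $k<m$ with $k\equiv m\pmod p$, then $S_m$ has a block of defect $\nu((m-k)!)$, and so
\[h(A_m)\geq\nu(m!)-\nu((m-k)!)\geq\nu(k!).\]

Let $p=2$. The last eight groups in Lemma \ref{known}(1) have $e\geq6$, $o\leq1$ and $h(S)\geq e-3$, so they are ample. The groups $A_5$, $A_6$ and $A_{15}$ have blocks of defect zero. The sizes of the $2$-cores are the triangular numbers. For $m=7,9,11,13$, the choice $k=3$ gives $h(A_m)\geq1,3,1,2$, while $n(\Aut A_m)+1=5,8,9,11$. For the remaining $m$, take the largest triangular $k<m$ of the same parity as $m$. Then $k\geq6$, $m\leq3k$ and $\nu(k!)\geq2k/3$. Hence $n(\Aut A_m)+1\leq m\leq\frac92h(A_m)$. This proves both assertions for $p=2$.

Let $p=3$. The groups $Suz$ and $Co_3$ have $e=7$, $o=0$ and a character of defect one, of degree $18954$ and $93312$ respectively. Such a character lies in a block of defect one, so these groups are ample. For $A_7$ we have $e=2$ and $h(A_7)=1$, and the last assertion holds.

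Let $S=A_m$ with $m\neq7$. By \cite{GO}, there is a $3$-core of size $k$ exactly when each prime congruent to $2$ modulo $3$ divides $3k+1$ to an even power. We claim that there is such a $k$ with $k\equiv m\pmod3$ and $2m/3\leq k\leq m$. For $m\leq20$ it can be found among $5,6,8,9,10,12,14,16,17,20$. The following numbers are permitted values of $3k+1$:
\[\begin{array}{ll}
1\bmod9:&64,\ 91,\ 127,\ 181;\\
4\bmod9:&49,\ 67,\ 76,\ 103,\ 139,\ 175,\ 229;\\
7\bmod9:&61,\ 79,\ 97,\ 133,\ 169,\ 223.
\end{array}\]
So for real $x\in[64,256]$ the interval $[0.7x,x]$ contains a permitted value in each of the three classes. Multiplication by powers of $4$ extends this to all $x\geq64$, and $x=3m+1$ gives the claim for $m\geq21$. Put $j=m-k$. If $j=0$, there is a block of defect zero. Otherwise $3!\,(j!)^3$ divides $(3j)!$, which divides $m!$. Thus $e\geq3\nu(j!)+1$, and $\frac32h(S)\geq\frac32(e-\nu(j!))\geq e+\frac12$.

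It remains to check that $e\geq2o+1$ for the groups of Lie type not listed in (3). Put $i=\nu(f)$. If $r_0=3$, then $e\geq f\geq2i+1$ and $o\leq i$, except in types $D_4$ and ${}^3D_4$, where $e=12f$ and $o\leq i+1$. Let $r_0\neq3$, so that $\nu(q_0^2-1)\geq i+1$ and $\nu(q_0^6-1)\geq i+2$. We may assume that $S$ is not $\PSL_2(q_0)$ or $\PSL_3^\pm(q_0)$. The order formulas give the following.
\begin{itemize}
\item In types $D_4$, ${}^3D_4$, $E_6$ and ${}^2E_6$, we have $e\geq2i+3$ and $o\leq i+1$.
\item If $S=\PSL_m^\pm(q_0)$ with $3\mid(m,q_0\mp1)$ and $m\geq6$, put $j=\nu(q_0\mp1)\geq i+1$. Then $e\geq(m-1)j\geq5j$ and $o\leq i+j\leq 2j-1$.
\item In all other cases $o\leq i$. The order formula has two factors of valuation at least $i+1$, so $e\geq2i+2$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{coprime}
Let $S$ be a nonabelian simple $p'$-group.
\begin{enumerate}
\item There is a nonprincipal $\theta\in\Irr(S)$ such that $(\Aut S)_\theta$ is a $p'$-group.
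\item There is an elementary abelian subgroup $A\neq1$ of $S$ with the following two properties. Its preimage in each covering group of $S$ is abelian. No automorphism of $S$ of order $p$ centralizes a subgroup $A_0\leq A$ with $A/A_0$ cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p\nmid|\Out S|$, take any nonprincipal $\theta$ and take $|A|=2$. Otherwise $S$ is of Lie type, $p\mid f$, and each subgroup of order $p$ in $\Aut S$ is conjugate to the group generated by a field automorphism $\sigma$.

By coprime action, every $\sigma$-invariant class meets $\bC_S(\sigma)$. So $\sigma$ moves some class, and hence some $\theta\in\Irr(S)$. As $\Out S$ has only one subgroup of order $p$, (1) follows.

For (2), let $P$ be the standard $\sigma$-invariant Sylow $r_0$-subgroup and put $A=\bZ(P)$. This is a product of one or two copies of the additive group of $\FF_{q_0}$, and $|\bC_A(\sigma)|=|A|^{1/p}<|A|/r_0$. Suppose that an automorphism of order $p$ centralizes $A_0$. Then it normalizes a Sylow $r_0$-subgroup of $\bC_S(A_0)$, which is a Sylow subgroup of $S$ with $A_0$ in its center. The $\sigma$-invariant Sylow subgroups are conjugate under $\bC_S(\sigma)$, so we obtain $|A_0|\leq|A|^{1/p}$. This contradicts $|A:A_0|\leq r_0$.

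The Schur multiplier of $S$ has order prime to $r_0$ unless $S=Sz(8)$. In that case $A$ has order $8$ and is irreducible under an element of order $7$, so it has no nonzero invariant alternating form. Thus the preimage of $A$ is always abelian.
\end{proof}

\section{Orbit theorems}

Throughout this section all fields have order congruent to $1$ modulo $p$. The use of the scalars of $p$-power order in part (2) of the next lemma also appears in Keller's work; see \cite[Lemma 6.4]{K1} and \cite[Theorem D]{K2}.

\begin{lemma}\label{lines}
\begin{enumerate}
\item If $H\leq\GL(W)$ has order divisible by $p$, then $n(H:H_w)\geq1$ for some $w\in W$.
\item If $H\leq\Gamma(\FF_1)\times\dots\times\Gamma(\FF_s)$, then $n(H_w)\leq n(H:H_w)$ for some $w=(w_1,\dots,w_s)$ with all $w_j\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x\in H$ have order $p$, and let $w$ be an eigenvector of $x$ with eigenvalue different from $1$. Then $x$ normalizes $H_w$ and does not lie in it.

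(2) Let $s=1$ and put $a=n(H\cap\FF_1^\times)$. Then $n(H:H_w)\geq a$ for all $w\neq0$, and $H_w$ embeds in the cyclic Galois group. Let $\xi$ generate $O_p(\FF_1^\times)$. Suppose that the stabilizers of $1$ and of $\xi$ both have order divisible by $p^{a+1}$. Then $H$ contains $x\mapsto x^\tau$ and $x\mapsto\xi^{1-\tau}x^\tau$ for some $\tau$ of order $p^{a+1}$, so $\xi^{1-\tau}\in H$. If the fixed field of $\tau$ has order $q_1$, then $q_1\equiv|\FF_1|\equiv1\pmod p$. Hence the order of $\xi^{1-\tau}$ is the $p$-part of $(|\FF_1|-1)/(q_1-1)$, which is at least $p^{a+1}$. This is a contradiction, so $w=1$ or $w=\xi$ is as required.

In general, let $H^{(j)}$ be the kernel of the action on the first $j$ fields, and choose $w_j$ for the group $H^{(j-1)}/H^{(j)}$. Then $n(H_w)\leq\sum_j n((H^{(j-1)}/H^{(j)})_{w_j})\leq n(H)/2$.
\end{proof}

For the rest of the section, $D\leq\GL(U)$ is absolutely irreducible over a field $\FF$ of order $q$ and characteristic $r$. We write $\bar D=D/\bZ(D)$, and $\cN$ for the normalizer of $D$ in $\GL(U)$ modulo scalars. Thus $\bar D\nor\cN$, and $\cN$ acts faithfully on $D$. A \emph{point} is a one-dimensional subspace of $U$.

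An element of order $p$ in $\PGL(U)$ has at most $p$ eigenspaces, and these depend only on the subgroup it generates. Let $\mathcal X$ be a union of subgroups of order $p$ with the identity removed, and suppose that all eigenspaces of its elements have codimension at least $e$. It follows that
\begin{equation}\label{count}
\text{the proportion of points fixed by some element of $\mathcal X$ is less than } 2|\mathcal X|q^{-e}.
\end{equation}

We say that $D$ is of \emph{extraspecial type} if it is an $\ell$-group, for a prime $\ell$, which is the central product of its cyclic center and an extraspecial group, the latter having exponent $\ell$ if $\ell$ is odd. We then write $|\bar D|=\ell^{2k}$. In this case $\dim U=\ell^k$, and $\cN/\bar D$ embeds in $\Sp_{2k}(\ell)$ through its action on $\bar D$.

\begin{theorem}\label{clean}
Suppose that $D$ is one of the following:
\begin{enumerate}
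\item a $p'$-group of extraspecial type;
\item a central product of quasisimple $p'$-groups;
\item a central product of quasisimple groups of Lie type in characteristic $r$.
\end{enumerate}
Then there is a point $z$ such that $\bC_{\cN_z}(O_{p'}(\bar D_z))$ is a $p'$-group, except possibly when $p=3$, $q=7$ and $D$ is a $2$-group. In the exceptional case we can arrange that the order of this centralizer is not divisible by $9$.
\end{theorem}
\begin{proof}
(1) Choose an elementary abelian $J\leq D$ with $J\cap\bZ(D)=1$, of order $\ell^k$ if $\ell$ is odd and of order $2^{k-1}$ if $\ell=2$. Choose $z\leq\bC_U(J)$. A $p$-subgroup $P\leq\cN_z$ which centralizes $\bar D_z$ acts trivially on $\bar J$ and on $\bar D/\bar J^\perp$. It therefore acts faithfully on $\bar J^\perp/\bar J$. So $P=1$ unless $\ell=2$, $p=3$ and $|P|=3$.

In that case $P$ acts on the two-dimensional eigenspace $\bC_U(J)$ of $J\bZ(D)$. There it normalizes the projective four-group induced by $\bC_D(J)$, and acts nontrivially on it. The normalizer of this four-group in $\PGL_2(q)$ has order dividing $24$, and its elements of order $3$ fix at most $8$ points altogether. If $q>7$, we choose $z$ to be none of these. Since $q$ is odd and $3\mid q-1$, only $q=7$ is left.

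(2) Write $\bar D=S_1\times\dots\times S_t$. Choose $A_i\leq S_i$ by Lemma \ref{coprime}(2), in the same way for isomorphic factors, and put $A=\prod A_i$. The preimage of $A$ in $D$ is abelian. Take $z$ in an irreducible submodule for this preimage. Then $J=A\cap\bar D_z$ has cyclic quotient in $A$.

Let $x\in\cN$ have order $p$ and centralize $J$. Note that $p$ is odd. If $x$ has a cycle $(S_1,\dots,S_p)$, then it centralizes no nontrivial element of $A_1\times A_2$. But this group is not cyclic, so it meets $J$ nontrivially. Hence $x$ normalizes every $S_i$. It centralizes $J\cap A_i$, so it is trivial on each $S_i$, a contradiction.

(3) Write $U$ as a tensor product of modules for the quasisimple factors, and take $z=\bigotimes z_i$, where $z_i$ is fixed by a Sylow $r$-subgroup of the $i$th simple factor $S_i$. By Tits' lemma, $(S_i)_{z_i}$ lies in a proper parabolic subgroup $P_i$, and so $O_r(P_i)\leq O_r(\bar D_z)$. An automorphism centralizing all the groups $O_r(P_i)$ normalizes each $S_i$. Finally, $\bC_{\Aut S_i}(O_r(P_i))$ is an $r$-group. For these two facts on parabolic subgroups, see \cite[Section 2.6 and Corollary 3.1.4]{GLS}.
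\end{proof}

\begin{theorem}\label{pgroup}
Let $D$ be a $p$-group of extraspecial type.
\begin{enumerate}
\item Every point $z$ satisfies $n(D:D_z)\geq k$. If $p$ is odd or $k\geq4$, some point satisfies $D_z=\bZ(D)$.
\item If $p\geq5$ and $k\geq3$, or $p=3$ and $k\geq4$, or $p=2$ and $k\geq9$, then $\cN_z$ is a $p'$-group for some point $z$.
\item If $p=2$, there is a point $z$ such that $|\cN_z|$ is odd or $2k+k^2\leq5n(D:D_z)+2$.
\item There is a point $z$ with $n(\cN_z)\leq(\beta-1)n(D:D_z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $D_z$ is abelian, which gives the first claim. The eigenspaces of a noncentral element of $D$ have dimension at most $p^{k-1}$. The second claim follows from \eqref{count}, because $2(p^{2k}-1)\leq q^{(p-1)p^{k-1}}$ in the stated range.

Let $x\in\GL(U)$ represent an element of $\cN\setminus\bar D$, and let $W$ be an eigenspace of $x$. There is $y\in D$ with $[x,y]\in D\setminus\bZ(D)$, and this commutator fixes every vector of $W\cap Wy$. So $W$ has codimension at least $(p-1)p^{k-1}/2$. Since $|\cN|<p^{2k^2+3k}$, \eqref{count} proves (2) except when $(p,k)=(3,4)$.

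In that case at most $3^{16}$ elements of $\cN$ induce the identity or a transvection on $\bar D$, and their eigenspaces have codimension at least $27$. Consider any other element of order $3$ which fixes a point. It has a lift $x$ of order $3$. Conjugation by $x$ is monomial on the basis of $\End(U)$ given by a transversal of $\bZ(D)$ in $D$. Therefore the Brauer character $\varphi$ of $U$ satisfies $|\varphi(x)|^2\leq|\bC_{\bar D}(x)|\leq3^6$. The eigenspaces of $x$ thus have dimension at most $(81+2\cdot27)/3=45$. As $2(3^{16}4^{-27}+3^{44}4^{-36})<1$, (2) follows.

For (3), use any point if $k\leq3$, a point with $D_z=\bZ(D)$ if $4\leq k\leq8$, and (2) if $k\geq9$. Since $n(\cN)\leq2k+k^2$, this also gives (4) for $p=2$. For odd $p$ outside the range of (2), a point with $D_z=\bZ(D)$ satisfies $n(\cN_z)\leq k^2\leq(1+\eps)2k$.
\end{proof}

\begin{theorem}\label{nonample}
Let $D$ be quasisimple of order divisible by $p$ and not ample. Suppose that $S=\bar D$ is reduced and is not of Lie type in characteristic $r$. Then some point $z$ satisfies
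\[n(\cN_z)+\eps\leq(\beta-1)\,n(S:S_z).\]
\end{theorem}
\begin{proof}
We go through the cases of Lemma \ref{ample}. In the first two it suffices to find an orbit of points whose length is divisible by $p$, since $n(\cN)\leq8$ in the first case and $n(\cN)=2$ in the second.

Assume that $p=2$ and $S=A_{11}$. If $\bZ(D)\neq1$, then $\bZ(D)$ lies in the derived group of a Sylow $2$-subgroup, which therefore fixes no point. So let $D=A_{11}$, and suppose that all orbits have odd length. The $7$-cycle $y=(1\,2\cdots7)$ lies in a Frobenius group $2^3{:}7$, so $U_0=\bC_U(y)\neq0$. Let $H$ be the stabilizer of a point of $U_0$, and let $\Omega$ be the $H$-orbit containing $1,\dots,7$. A Sylow $2$-subgroup has orbits of lengths $8,2,1$, and one of its elements induces a transposition on the first. Thus $|\Omega|\geq8$, and $H$ is primitive on $\Omega$ because it contains $y$. We apply Jordan's theorems, to $y$ if $|\Omega|\geq10$ and to the transposition otherwise. They show that the $H$-conjugates of $y$ generate $\Alt(\Omega)$.

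Hence $U_0$ is the union of the four subspaces $\bC_U(\Alt\{1,\dots,7,i\})$, where $8\leq i\leq11$. These have zero intersection and are permuted transitively by $\Alt\{8,\dots,11\}$, so they are proper. A space over a field of odd order is a union of four proper subspaces only if $q=3$ and they are the hyperplanes through a subspace of codimension $2$. So $A_4$ acts linearly on $\FF_3^2$ and is transitive on its four points. This is impossible.

Assume that $p=3$ and $S=A_7$, and suppose that every point is fixed by a Sylow $3$-subgroup. The element $x=(123)(456)$ lies in only one Sylow $3$-subgroup, namely $P=\langle(123),(456)\rangle$. Hence $P$ fixes every point fixed by $x$. As $P$ fixes some point, $x$ is diagonalizable, and $P$ acts by scalars on each of its at most three eigenspaces. These eigenspaces make up the fixed points of $P$, so they are permuted by $g=(1425)(36)$, which normalizes $P$. Then $g^2$ preserves each of them and so centralizes $P$. But $g^2$ inverts $P$.

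In the other cases $S$ is of Lie type, and we find a point $z$ such that $S_z$ is a $p'$-group. This suffices by Lemma \ref{known}(2). Put $\delta=\dim U$. If $t$ conjugates of $x\in S$ generate $S$, then the eigenspaces of $x$ have codimension at least $\delta/t$. By \eqref{count}, it is enough to have $2|\mathcal X|\leq q^{\lceil\delta/t\rceil}$, where $\mathcal X$ is the set of elements of order $p$ in $S$. We take $t$ and $\delta$ from Lemma \ref{known}(3) and (4).

Let $p=3$. Then $t=3$ and $q\geq4$, and $q\geq7$ if $q_0$ is even. The groups $\PSL_2(q_0)$ with $q_0\geq64$ and $\PSL_3^\pm(q_0)$ with $q_0\geq7$ are covered by the inequalities $2q_0^3\leq4^{(q_0-1)/6}$ and $2q_0^8\leq4^{(q_0^2-q_0)/3}$. Since $3$ divides $|\Out D|$, three groups remain:
\[\begin{array}{l|ccc}
S&\PSL_2(8)&\PSL_3(4)&\PSU_3(5)\\ \hline
|\mathcal X|&56&2240&3500\\
\text{lower bound for }\delta&7&15&20\\
\text{lower bound for }q^{\lceil\delta/3\rceil}&7^3&7^5&4^7
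\end{array}\]
The entry $15$ is obtained as follows. An outer automorphism of order $3$ of $\PSL_3(4)$ acts without fixed points on the $2$-part of the Schur multiplier, so the cyclic group $\bZ(D)$ has odd order. Then $D$ has a subgroup $2^4$ whose $15$ nonprincipal characters are conjugate.

Let $p\geq5$, so that $q\geq8$. Either $p\mid f$, or $S=\PSL_m^\pm(q_0)$ with $p\mid(m,q_0\mp1)$. Put $y=q_0^\rho$.
\begin{itemize}
\item In the second case $m\geq5$ and $y\geq4^{m-1}$. Then $2|S|<2y^{m+1}\leq8^{(y-1)/(2m)}$.
\item If $p\mid f$, then $q_0\geq32$. For a Suzuki group we have $2|S|<2q_0^5\leq8^{(q_0-1)/2}$.
\item For the other groups with $p\mid f$, we have $y\geq\max(2^{10},2^{5\rho})$. Indeed, if $\rho=1$, then $q_0=q_1^p$ with $q_1\equiv0,\pm1\pmod p$, so $q_1\geq4$. It follows that $2|S|<2y^{4\rho}\leq8^{(y-1)/(4\rho+8)}$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{mathieu}
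Let $p=2$ and let $D$ be quasisimple of type $M_{22}$ or $M_{24}$. Put $\kappa=1$ or $\kappa=2$ respectively. Then $U$ has a subspace $\Pi$ of dimension $2$ such that $n(D:D_{\Pi'})\geq\kappa$ for every nonzero subspace $\Pi'\leq\Pi$.
\end{theorem}
\begin{proof}
Put $\delta=\dim U$. We use Lemma \ref{known}(5) and the maximal subgroups listed in \cite{Atlas}. Recall that if a Frobenius group with kernel $A$ of order prime to $r$ and complement $J$ acts on $U$, then $[U,A]$ is a free $\FF J$-module.

Let $D=M_{24}$. The maximal subgroups of order divisible by $11$ or $23$ have indices $24$, $276$, $1288$ and $40320$, all divisible by $4$. So it suffices to find an element of order $11$ or $23$ whose fixed space has dimension at least $2$. If $\delta\leq23$, an element of order $11$ will do, as it has four cycles on $24$ points. Let $\delta\geq24$ and let $A\leq D$ have order $23$. If $r=23$, a generator of $A$ has at least two Jordan blocks. Otherwise $\dim[U,A]\geq12$, since two conjugates of $A$ generate $D$. The Frobenius group $23{:}11$ now gives the required element of order $11$.

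Let $D$ be of type $M_{22}$ with $|\bZ(D)|$ odd. The maximal subgroups of odd index in $M_{22}$ are $2^4{:}A_6$ and $2^4{:}S_5$. So it suffices to show that $\dim\bC_U(J)\geq2$ for a subgroup $J$ of order $7$. Take a Frobenius subgroup $AJ=2^3{:}7$, and write $\dim[U,A]=7j$. Then $\dim[U,x]=4j$ for $1\neq x\in A$. The involutions of $M_{22}$ are all conjugate, and three of them generate it \cite{MSW}. Thus $12j\geq\delta\geq20$, and $\dim\bC_U(J)\geq j\geq2$.

Finally, let $|\bZ(D)|$ be even. The central involution lies in the derived group of each Sylow $2$-subgroup, so no Sylow $2$-subgroup fixes a point. Each one therefore stabilizes at most one subspace of dimension $2$ through a given point. There are $3465$ Sylow $2$-subgroups and at least $(3^9-1)/2$ such subspaces. We choose for $\Pi$ one that is stabilized by no Sylow $2$-subgroup.
\end{proof}

\section{Blocks of small defect}

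Theorem A is equivalent to the inequality $\beta h(G)\geq n(G)+\eps$ for reduced groups of order divisible by $p$. We prove a stronger statement, whose additional terms compensate for groups permuting a direct decomposition.

\begin{theorem}\label{main}
Let $G$ be a reduced group. Let $N_1,\dots,N_c$, where $c\geq0$, be normal subgroups of $G$ which commute pairwise and have orders divisible by $p$. Then
\[\beta h(G)\geq n(G)+c\eps.\]
\end{theorem}
\begin{proof}
Let $G$ be a counterexample of least order. Then $p$ divides $|G|$, and we may assume that $c\geq1$. A minimal normal subgroup which is not centralized by $N_i$ lies in $N_i$, and so is centralized by all the other $N_j$. Whenever a minimal normal subgroup has been chosen, we renumber so that $N_2,\dots,N_c$ centralize it. By Lemma \ref{blocks}(2) and minimality,
\begin{equation}\label{quotient}
\bR(G/M)\neq1\quad\text{for every normal $p'$-subgroup }M\neq1.
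\end{equation}

\medskip
\emph{Step 1. Every minimal normal subgroup of $G$ is abelian.}

Let $E=S_1\times\dots\times S_t$ be a minimal normal subgroup, with $S_i\cong S$ nonabelian simple, and put $K=\bC_G(E)$. Suppose first that $p$ divides $|S|$. Then $h(G)\geq t\,h(S)+h(K)$. By Lemma \ref{ample} and induction,
\[\beta h(G)\geq t\bigl(n(\Aut S)+\eps\bigr)+n(K)+(c-1)\eps\geq n(G)+c\eps,\]
a contradiction.

So $S$ is a $p'$-group and $p$ is odd. For $\Delta\subseteq\{1,\dots,t\}$ put $S_\Delta=\prod_{i\in\Delta}S_i$. Choose $\Delta$ maximal such that $k=n(G:\bC_G(S_\Delta))\geq|\Delta|$. Put $X=\bC_G(S_\Delta)$ and $E_1=\prod_{j\notin\Delta}S_j$. By maximality, $n(X:\bC_X(S_j))=0$ for all $j\notin\Delta$.

Let $R/E_1=O_p(X/E_1)$. Since $R\nor X$, a Sylow $p$-subgroup of $R$ centralizes any given $S_j$ with $j\notin\Delta$. So $R$ induces inner automorphisms on each such $S_j$, and $R=E_1\times\bC_R(E_1)$. The second factor is a normal $p$-subgroup of $K$, and hence is trivial. Thus $X/E_1$ is reduced. By \eqref{quotient}, $\Delta\neq\emptyset$ and $k\geq1$.

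Let $\theta\in\Irr(E)$ have components as in Lemma \ref{coprime}(1) for $i\in\Delta$, and principal components elsewhere. Then $G_\theta$ stabilizes $\Delta$, and $n(G_\theta/X)\leq(|\Delta|-1)\eps\leq(k-1)\eps$. Apply Lemma \ref{blocks}(3) to $S_\Delta\times X\nor G_\theta$, using a block inflated from $X/E_1$ in the second factor. This gives $h(G)\geq k-(k-1)\eps+h(X/E_1)$. Since $\beta(1-\eps)\geq1$, induction yields
\[\beta h(G)\geq\beta+(k-1)+n(G)-k+(c-1)\eps\geq n(G)+c\eps,\]
a contradiction.

\medskip
\emph{Step 2. If $M$ is a minimal normal subgroup, then $\bR(G/M)=O_p(G/M)\neq1$.}

The group $M$ is an elementary abelian $r$-group with $r\neq p$. By \eqref{quotient}, we only have to exclude that $p=2$ and $G/M$ has a component of type $S\in\{M_{22},M_{24}\}$. Suppose that it has one. Let $E/M$ be the product of its $t$ conjugates, and put $K/M=\bC_{G/M}(E/M)$. With $\kappa$ as in Theorem \ref{mathieu}, we have
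\[n(G/K)+1\leq t(n(\Aut S)+1)\leq9\kappa t.\]

Since $G$ is reduced, none of these components centralizes $M$. So $M$ is a completely reducible $E$-module with no trivial constituent, and some element of the augmentation ideal of $\FF_rE$ acts as the identity on $M$. The class of the extension $K$ in $H^2(K/M,M)$ is fixed by $E$, which acts on this cohomology group through its action on $M$ alone. Hence the class is zero, and $K=M\rtimes K_1$.

For $i\geq2$ we have $[N_i,E]\leq\bC_E(M)$, and $\bC_E(M)/M$ is central in $E/M$. Thus $N_i\leq K$ by the three subgroups lemma. The projections of $N_2,\dots,N_c$ to $K_1$ are normal in $K_1$, commute pairwise, have even order and lie in $\bC_{K_1}(M)$. The last group is subnormal in $G$, and so is reduced.

Put $V=\Irr(M)$, written additively. The actions of $E$ and $K$ on $V$ commute. Write the homogeneous components of $V_E$ as $W_j\otimes U_j$, over suitable extension fields, where $E$ acts absolutely irreducibly on $W_j$ and $K$ acts on $U_j$. Each $W_j$ is a tensor product of modules for those components that act nontrivially on it. In one of these tensor factors take a subspace $\Pi$ as in Theorem \ref{mathieu}, and in each of the others take a point of such a subspace. Their tensor product has a basis $w_j,w_j'$. Choose $0\neq u_j\in U_j$, and put
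\[u=\sum_jw_j\otimes u_j,\qquad W=\bigoplus_jw_j'\otimes U_j.\]

The module $W$ has the same kernel in $K_1$ as $V$. By induction applied to $\widehat W\rtimes(K_1)_u$, and by Lemma \ref{blocks}(4), there is $v\in u+W$ with
\[9\bigl(n(K:K_v)+h((K_1)_v)\bigr)\geq n(K)+c-1.\]
The $j$th component of $v$ is nonzero. Let $\Pi_j$ be the smallest subspace of $W_j$ such that this component lies in $\Pi_j\otimes U_j$. Then $0\neq\Pi_j\leq\langle w_j,w_j'\rangle$. If $xy$ fixes $v$, with $x\in E$ and $y\in K$, then $x$ stabilizes every $\Pi_j$, and hence each of its tensor factors. Theorem \ref{mathieu} gives $n(EK:K(EK)_v)\geq\kappa t$, so that $n(G:G_v)\geq\kappa t+n(K:K_v)$. By Lemma \ref{blocks}(3) and (4),
\[9h(G)\geq9\kappa t+n(K)+c-1\geq n(G)+c,\]
a contradiction.

\medskip
\emph{Step 3. Reduction to a linear group.}

By Step 2 and the Frattini argument, $\Phi(G)=1$. By Step 1 and Gasch\"utz's theorems \cite[III.4]{Hu}, $F=\bF^*(G)$ is abelian, completely reducible and complemented. Write $G=F\rtimes L_1$ and $F=M\times M_1$, where $M$ is a minimal normal $r$-subgroup and $M_1\nor G$. Put
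\[L=M_1L_1,\qquad V=\Irr(M),\qquad C=\bC_L(V),\qquad Y=\bC_{L_1}(M_1).\]
Then $G=M\rtimes L$, and $V$ is an irreducible $L$-module. The group $C$ is normal in $G$ and hence reduced. Also $Y\nor L$ and $Y\cap C=1$, so $Y$ is faithful on $V$ and centralizes $C$.

Replacing $N_2,\dots,N_c$ by their projections to $L$, we obtain $c-1$ pairwise commuting normal subgroups of $L$, of orders divisible by $p$, which lie in $C$. Their images will be present in every group to which we apply induction.

Let $M_1\leq X\leq L$, and let $K_0\leq Y$ be a normal $p'$-subgroup of $X$. The preimage of $\bR(X/K_0)$ centralizes $M_1$, since $M_1\cap K_0=1$. As $\bC_L(M_1)=M_1\times Y$ and $M_1$ is a $p'$-group, it follows that
\begin{equation}\label{private}
\bR(X/K_0)\leq(X\cap Y)/K_0.
\end{equation}
In particular $Q=O_p(L)=\bR(L)$ is a nontrivial subgroup of $Y$. Finally, Lemma \ref{blocks} gives
\begin{equation}\label{orbit}
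h(G)\geq n(L:L_v)+h(X)\quad\text{for all $v\in V$ and all subnormal subgroups $X$ of $L_v$.}
\end{equation}

\medskip
\emph{Step 4. Every abelian normal subgroup of $L$ contained in $Y$ is cyclic.}

Suppose not. Multiply a noncyclic one by $\bZ(Q)$ and take the socle. This gives a noncyclic abelian normal subgroup $A$ of $L$, contained in $Y$, such that $O_p(A)$ is nontrivial and elementary abelian. Let $V=\bigoplus_{j\in\Omega}W_j$ be the decomposition of $V_A$ into homogeneous components. Then $L$ is transitive on $\Omega$, and $|\Omega|>1$. Write $W_\Delta=\bigoplus_{j\in\Delta}W_j$. The group $A$ generates a field $\FF_j$ of endomorphisms of $W_j$, and $p$ divides $|\FF_j^\times|$. The group $H=\bC_Y(A)$ acts $\FF_j$-linearly on each $W_j$.

Call a vector $u=\sum_{j\in\Delta}u_j$, with $0\neq u_j\in W_j$, \emph{admissible} if
\[n(H:H_u)\geq|\Delta|\quad\text{and}\quad K_0=\bC_{H_u}(W_{\Omega\setminus\Delta})\text{ is a $p'$-group}.\]
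The zero vector is admissible. Choose an admissible $u$ with maximal support $\Delta$. Let $\Sigma$ be the set of $j\notin\Delta$ for which $H_u$ induces on $W_j$ a group of order divisible by $p$. For $j\in\Sigma$, let $Y_j$ be the kernel of $H_u$ on $W_{\Omega\setminus(\Delta\cup\{j\})}$. We claim that
\begin{equation}\label{stuck}
p\text{ divides }|(Y_j)_w|\quad\text{for all $j\in\Sigma$ and all }w\in W_j.
\end{equation}
If $Y_j$ were a $p'$-group, Lemma \ref{lines}(1) would give $0\neq w\in W_j$ with $n(H_u:H_{u+w})\geq1$, and $u+w$ would be admissible. So $p$ divides $|Y_j|$. If now $(Y_j)_w$ were a $p'$-group, then $w\neq0$ and $n(H_u:H_{u+w})\geq n(Y_j:(Y_j)_w)\geq1$. Again $u+w$ would be admissible. This proves \eqref{stuck}.

Put $\Theta=\Delta\cup\Sigma$. This set is nonempty, for if $\Delta=\emptyset$, then $O_p(A)\leq H_u$ and $\Sigma=\Omega$. Let $L^*$ be the pointwise stabilizer of $\Theta$ in $L$. Let $T$ be the subgroup of $L^*$ stabilizing each line $\FF_ju_j$, $j\in\Delta$, and let $X$ be its kernel on these lines. Then $T/X\leq\prod_{j\in\Delta}\Gamma(\FF_j)$ and $L^*_u=T_u$. Replacing the $u_j$ by nonzero scalar multiples does not change $H_u$. So by Lemma \ref{lines}(2), and because $H\nor L^*$, we may assume that
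\begin{equation}\label{gain}
g:=n(L^*:L^*_u)\geq\max\bigl(|\Delta|,\,n(L^*_u/X)\bigr).
\end{equation}

The group $X$ contains $C$ and $H_u$, and it normalizes $K_0$ and each $Y_j$. Put $W=W_\Sigma$ and $G^*=\widehat W\rtimes(X/K_0)$. Either $W<V$ or $X<L$, so $|G^*|<|G|$.

We show that $G^*$ is reduced. Let $R/K_0=\bR(\bC_X(W)/K_0)$. By \eqref{private}, $R\leq Y$. Let $x\in R$ be a $p$-element, and put $A_\Delta=\bC_A(W_\Delta)\nor X$.

Since $X$ is linear on $W_j$ for $j\in\Delta$, it centralizes $A/A_\Delta$. Also $[x,O_{p'}(A_\Delta)]\leq K_0\cap A_\Delta=1$. By coprime action, $x$ centralizes $O_{p'}(A)$.

Next, a $p$-subgroup of $H_u$ acts trivially on $W_{\Omega\setminus\Theta}$. Hence $O_p(A)$ is faithful on $W_\Theta$. It induces a group of order $p$ on each $W_j$, and $x$ fixes each $j\in\Theta$. So $x$ centralizes $O_p(A)$ as well.

Thus $x\in H_u$. It is trivial on $W_{\Omega\setminus\Theta}$ and on $W$, so $x\in K_0$. Hence $R=K_0$, as required.

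For $j\in\Sigma$, the groups $\widehat W_j\rtimes(Y_j/K_0)$ are normal in $G^*$ and have orders divisible by $p$. They commute with one another, because $Y_i\cap Y_j=K_0$ for $i\neq j$, and they commute with the image of $C$. By induction and Lemma \ref{blocks}, there is $w\in W$ such that
\begin{equation}\label{ind}
\beta\bigl(n(X:X_w)+h(X_w)\bigr)\geq n(X)+(c-1+|\Sigma|)\eps.
\end{equation}

Put $v=u+w$. Let $\Lambda$ be the set of $j\in\Omega$ for which $H_v$ induces on $W_j$ a group of order divisible by $p$. Since $H_v\leq H_u$, we have $\Lambda\subseteq\Theta$, and \eqref{stuck} gives $\Sigma\subseteq\Lambda$. Thus $\Theta$ is the union of $\Lambda$ and the support of $v$, and so $\Theta$ is invariant under $L_v$. It follows that $L_v$ normalizes $L^*$, that $X_w\nor L^*_v\nor L_v$, and that $n(L_vL^*/L^*)\leq(|\Delta|+|\Sigma|-1)\eps$.

Put $g_1=n(L:L_vL^*)$. By \eqref{orbit} and \eqref{gain},
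\begin{align*}
h(G)&\geq g_1+g+n(X:X_w)+h(X_w),\\
n(G)&\leq g_1+(g+|\Sigma|-1)\eps+2g+n(X).
\end{align*}
Since $\beta\geq2+\eps$, these inequalities and \eqref{ind} give $\beta h(G)\geq n(G)+c\eps$, a contradiction. This completes Step 4.

\medskip
Let $Z$ be maximal among the abelian normal subgroups of $L$ contained in $Y$. It is cyclic, contains $\bZ(Q)$, and acts fixed point freely on $V\setminus\{0\}$. Put $Y_0=\bC_Y(Z)$ and $N=\bF^*(Y_0)$, so that $\bC_{Y_0}(N)=Z$. Every characteristic abelian subgroup of $O_\ell(Y_0)$ is cyclic and central. By P.~Hall's theorem \cite[III.13.10]{Hu}, each $O_\ell(Y_0)$ is cyclic or of extraspecial type. Write
\[Z_p=O_p(Z),\qquad Q_0=O_p(Y_0)=\bC_Q(Z_p),\qquad |Z_p|=p^a,\qquad |Q_0:Z_p|=p^{2k}.\]
Here $a\geq1$. If $p$ is odd, Hall's theorem applied to $Q$ shows that $Z_p=\bZ(Q)$, and so $Q=Q_0$.

\medskip
\emph{Step 5. Every ample component of $Y$ is of Lie type in characteristic $r$.}

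Suppose that $D$ is an ample component whose type $S$ is not of Lie type in characteristic $r$. Let $E$ be the product of its $t$ conjugates in $L$. Put $K=\bC_L(E)$ and $\eta=t\,h(S)$. Then $K$ contains $Q$ and $C$, and
\begin{equation}\label{eta}
n(G)+\eps\leq n(K)+\alpha\eta.
\end{equation}
We estimate $h(G)$ in two ways.

First we use the zero vector. Let $K_1$ be the subgroup of $K$ centralizing $Q_0/Z_p$ and $\Omega_1(Z_p)$. Put
\[Q_1=Q\cap K_1,\qquad \sigma=n(K/K_1),\qquad \lambda=n(Q_1)+\sigma.\]
The $p'$-elements of $EK_1$ centralize $Z_p$, $Q_0/Z_p$ and $Q/Q_0$, and hence centralize $Q$. By Lemma \ref{blocks}(1) and (2),
\[h(G)\geq h(EK_1/Q_1\bZ(E))=\eta+h(K_1/Q_1\bZ(E)).\]
The last group is reduced. Indeed, $\bR(K_1)=Q_1$, and $K_1$ induces a $p$-group on the nilpotent group $Q_1\bZ(E)$, so the components of the quotient are images of components of $K_1$. Induction gives $\beta h(G)\geq\beta\eta+n(K)-\lambda+(c-1)\eps$. As $G$ is a counterexample, \eqref{eta} forces $\lambda>(\beta-\alpha)\eta$.

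Next we use nonzero vectors. By Clifford's theorem $V_K\cong U^\mu$, where $U$ is a sum of $m$ pairwise nonisomorphic irreducible modules. The group $E$ embeds in $\Aut_K(V)$, which is a product of $m$ general linear groups of degree $\mu$. Hence $\mu\geq2$. Let $u$ be any vector in the first $\mu-1$ copies of $U$, and put $g=n(K:K_u)$. The kernel of $K_u$ on the last copy is $C$. By Lemma \ref{blocks} and induction,
\[\beta h(G)\geq\beta g+\beta h(\widehat U\rtimes K_u)\geq(\beta-1)g+n(K)+(c-1)\eps.\]
Thus $(\beta-1)g<\alpha\eta$. Combining the two estimates, we see that for every choice of $u$,
\begin{equation}\label{gap}
g<\eta<\lambda\ \text{ if $p$ is odd},\qquad 5g<\lambda\ \text{ if $p=2$}.
\end{equation}

Let $p=2$. Here $\lambda\leq2a-1+2k+\sigma$ and $\sigma\leq k^2$, since $Q/Q_0$ embeds in $\Aut Z_p$ and $K/K_1$ embeds in $\Sp_{2k}(2)$. Every $u\neq0$ gives $g\geq a$, so $k\geq1$. Write a homogeneous component of $U_{Q_0}$ as $U_1\otimes U_0$ over the field generated by $Z_p$, with $Q_0$ absolutely irreducible on $U_1$. Take $u=u_1\otimes u_0\neq0$, where $u_1$ spans the point $z$ given by Theorem \ref{pgroup}(3).

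If $2k+k^2\leq5n(Q_0:(Q_0)_z)+2$, then $g\geq a+n(Q_0:(Q_0)_z)$ yields $5g\geq\lambda$. Otherwise $\bC_{K_u}(Z_p)$ induces a group of odd order on $Q_0$. Its index in $K_u$ divides $2^{a-1}$, so
\[g\geq n(K:K_uK_1)+n(Q_0)\geq\sigma+2k+1.\]
Together with $g\geq a$, this yields $3g\geq\lambda$. Both cases contradict \eqref{gap}.

Let $p$ be odd, so that $\lambda=n(Q)+\sigma$. If $k=0$, any $u\neq0$ gives $g\geq\lambda$. So $k\geq1$.

Suppose that $(\mu-1)m\geq4$. Identify the symplectic space $Q/Z_p$ with $\FF_{p^k}^2$, carrying the trace of the determinant form, and let $\omega$ generate $\FF_{p^k}^\times$. The subspaces
\[\{(x,0)\},\qquad\{(0,x)\},\qquad\{(x,x)\},\qquad\{(x,\omega x)\}\]
are maximal isotropic, and their common stabilizer in $\GL_{2k}(p)$ is the $p'$-group $\FF_{p^k}^\times$. Lift them to elementary abelian subgroups $A_1,\dots,A_4$ of $Q$ meeting $Z_p$ trivially. In four distinct irreducible summands of $U^{\mu-1}$, choose nonzero vectors $u_i$ fixed by $A_i$. Then $Q_{u_i}=A_i$. For $u=\sum u_i$ we have $Q_u=1$, and $K_u$ normalizes every $A_i$. Thus $K_uK_1/K_1$ is a $p'$-group and $g\geq\lambda$, contrary to \eqref{gap}.

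So either $m=1$ and $\mu\leq4$, or $m\leq3$ and $\mu=2$. By Lemma \ref{known}(5), either $t=1$ and $n(S)\leq4$, or $S=A_5$ and $t\leq3$. In both cases $\eta\leq4$. By Theorem \ref{pgroup}(1), we can choose $u$ with $Q_u=1$, and then $g\geq n(Q)\geq2k+1$. Now \eqref{gap} forces $k=1$. Hence $\sigma\leq1$ and $g\geq\lambda-1$, again contrary to \eqref{gap}.

\medskip
\emph{Step 6. The final contradiction.}

Let $V_1$ be a homogeneous component of $V_N$. Let $\FF$ be the center of $\End_N(V_1)$, and put $q=|\FF|$. The stabilizer of $V_1$ in $L$ acts $\FF$-semilinearly on $V_1$. The group $Z$ acts faithfully by scalars, so $p\mid q-1$.

Let $E_0$ be the product of the components of $N$ that act trivially on $V_1$. Then $N$ is the central product of $Z$, $E_0$ and the following groups $D_1,\dots,D_s$, where trivial groups are omitted and only components outside $E_0$ are considered:
\begin{enumerate}
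\item[(a)] each nonabelian $O_\ell(Y_0)$ with $\ell\neq p$;
\item[(b)] the product of the components of $p'$-order;
\item[(c)] the product of the other components of Lie type in characteristic $r$;
\item[(d)] $Q_0$, if it is nonabelian;
\item[(e)] each remaining component.
\end{enumerate}
Each $D_i$ is faithful on $V_1$. By Steps 2 and 5, the components in (e) satisfy the hypotheses of Theorem \ref{nonample}.

We have $V_1=U_1\otimes\dots\otimes U_s\otimes U_0$ over $\FF$, where $U_i$ is an absolutely irreducible $D_i$-module for $i\geq1$. Choose a point $z_i$ of $U_i$ by Theorem \ref{clean} in cases (a)--(c), by Theorem \ref{pgroup}(4) in case (d), and by Theorem \ref{nonample} in case (e). Let $z_0$ be any point of $U_0$, and put $z=z_1\otimes\dots\otimes z_s\otimes z_0$.

Let $T=L_z$, and let $T_0$ be the kernel of $T$ on the line $z$. The elements of $T_0$ are $\FF$-linear on $V_1$. One that normalizes $D_i$ induces an element of the group $\cN_i$ associated with $D_i$ in Section 3, and this element fixes $z_i$.

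Let $X$ be the centralizer in $T_0$ of all the groups in (d) and (e). Then $C\leq X\nor T$. Put $g_1=n(L:T)$. Since $N\nor L$, we have $g_1\geq\sum_i n(D_i:(D_i)_{z_i})$. The permutation action of $T_0$ on the components in (e) contributes at most $\eps$ per component to $n(T_0/X)$. Hence the choice of the points gives
\begin{equation}\label{loss}
n(T_0/X)\leq(\beta-1)g_1.
\end{equation}
The group $T/T_0$ embeds in $\Gamma(\FF)$ and contains the image of $Z_p$. By Lemma \ref{lines}(2), there is $0\neq v\in z$ such that
\[g_0:=n(T:L_v)\geq\max\bigl(1,\,n(L_v/T_0)\bigr).\]

Put $R=\bR(X)\nor T$. By \eqref{private}, $R\leq Y$. As $R$ is linear on $V_1$, it centralizes $Z$, so $R\leq Y_0$. It centralizes the groups in (d) and (e). It also centralizes $E_0$, because $E_0\nor X$ and $\bR(L)$ contains no component.

Let $D_i$ be as in (a)--(c). The image of $R$ in $(\cN_i)_{z_i}$ centralizes $O_{p'}((\bar D_i)_{z_i})$. To see this for $O_p(X)$, note that the two groups normalize each other and have coprime orders. For the components of $R$, which occur only if $p=2$, note that they centralize every solvable normal subgroup of $T$. Since $R$ is generated by $p$-elements, Theorem \ref{clean} shows that $R$ centralizes $D_i$, apart from the exception stated there.

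Now $\bC_R(N)\leq Z$ fixes $v$, so $\bC_R(N)=1$. Thus $R=1$, or else $p=3$, $q=7$ and $|R|=3$. In the latter case $\FF$ has no nontrivial automorphism, so $L_v=T_0$. In both cases
\[n(L_v/T_0)+n(R)\leq g_0.\]
The group $\bC_X(R)$ is normal of $p'$-index in $X$, and $\bC_X(R)/R$ is reduced. By Lemma \ref{blocks} and induction, $\beta h(X)\geq n(X)-n(R)+(c-1)\eps$. Finally,
\[n(G)=g_1+g_0+n(L_v/T_0)+n(T_0/X)+n(X).\]
So \eqref{orbit} and \eqref{loss} give
\[\beta h(G)\geq\beta(g_0+g_1)+\beta h(X)\geq n(G)+(\beta-2)g_0+(c-1)\eps\geq n(G)+c\eps.\]
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{main} with $c=1$ and $N_1=G$. There is a block $B$ with $d(B)\leq n-(n+\eps)/\beta$. The right side equals $(8n-1)/9$ if $p=2$, and $(pn-1)/(2p-1)$ if $p$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first find a reduced group $H$ with $h(H)=1$ and $n(H)+\eps=\beta$. Such a group attains the bound of Theorem A, and all its blocks have positive defect.

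For $p=2$ take $H=S_{11}$. Here $n(H)=8$, and the two blocks, with cores $(1)$ and $(2,1)$, have defects $8$ and $7$.

For odd $p$ we use a semilinear group; compare the examples in \cite{EN,K1}. Let $r\equiv1\pmod p$ be a prime, let $\FF$ be the field of order $r^p$, and let $T\leq\FF^\times$ have order $(r^p-1)/(r-1)$. Then $n(T)=1$. Put $H=\FF\rtimes(T\rtimes\Aut\FF)$, so that $O_p(H)=1$ and $n(H)=2$. Identify $\Irr(\FF)$ with $\FF$ by the trace form. Each $v\neq0$ is fixed by the element $x\mapsto v^{1-r}x^r$ of $T\rtimes\Aut\FF$, which has order $p$. The irreducible characters of $H$ therefore have degrees $1$, $p$ and $|T|$. Thus $h(H)\leq1$, and equality holds by Theorem A. For $p=3$ one may also take $H=A_7$.

Now let $G=H\wr S_m$. The base group $N=H^m$ contains its centralizer, so $G$ is reduced. Also
\[n(G)=m\,n(H)+\nu(m!)=\beta m-O(\log m).\]
Let $B$ be any block of $G$, covering the block $b=b_1\times\dots\times b_m$ of $N$. A defect group of $b$ is a product $D=D_1\times\dots\times D_m$ with every $D_i\neq1$. Hence $\bC_G(D)\leq N$. By \cite[Theorem 15.1]{Al}, $B$ is the only block covering $b$, and $d(B)=d(b)+n(G_b/N)$.

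If $H$ has $t$ blocks, then $G_b/N\cong S_{m_1}\times\dots\times S_{m_t}$, where $m_1+\dots+m_t=m$. Legendre's formula gives
\[h(B)=h(b)+\nu\Bigl(\frac{m!}{m_1!\cdots m_t!}\Bigr)\leq m+t(1+\log_pm).\]
As $h(G)\geq h(N)=m$, it follows that $h(G)/n(G)\to1/\beta$. So $\min_Bd(B)/n(G)$ tends to $1-1/\beta$, which is the stated limit.
\end{proof}

\section{$p$-parts of character degrees and class sizes}\label{sec:degrees}

Bessenrodt and Yang \cite{BY} bounded $n(G/O_p(G))$ by a multiple of the largest valuation of an irreducible Brauer character degree. Their constants are $24$ for $p=2$, $20$ for $p=3$ and $6.5$ for $p\geq5$. For the sizes of $p$-regular classes their constants are $17$, $19$ and $6.5$. Theorem A gives the constants $9$, $5/2$ and $2+1/(p-1)$ in both problems, subject to the condition on components when $p=2$.

\begin{cor}
Let $G$ be a finite group and let $a\geq1$. If $p=2$, assume that $G/O_2(G)$ has no component of type $M_{22}$ or $M_{24}$. Suppose that $p^{a+1}$ divides no irreducible character degree of $G$, or no irreducible $p$-Brauer character degree of $G$, or no size of a $p$-regular class of $G$. Then
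\[|G:O_p(G)|_p\leq\begin{cases}2^{9a-1}&\text{if }p=2,\\ p^{2a+(a-1)/(p-1)}&\text{if $p$ is odd.}\end{cases}\]
In particular, $|G:O_p(G)|_p\leq p^2$ if $p$ is odd and $a=1$.
\end{cor}
\begin{proof}
Each hypothesis passes to quotients, so we may assume that $G$ is reduced and that $p$ divides $|G|$. Choose a block $B$ with $h(B)=h(G)$. The degrees of the ordinary and Brauer characters in $B$ are divisible by $p^{h(B)}$. So is the size of a defect class of $B$, which is $p$-regular; see \cite[Chapters 3 and 4]{Na}. Hence $h(G)\leq a$, and Theorem \ref{main} gives $n(G)\leq\beta a-\eps$.
\end{proof}

\end{document}
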